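\documentclass[onecolumn,journal,twoside]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb}
\usepackage[cmex10]{amsmath}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\bF}{\mathbb{F}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bU}{\mathbb{U}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{Key Recycling: Halving the Storage Cost of Privacy-Preserving Polynomial Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask how many workers are needed to compute a polynomial of degree $d$ on a private dataset when each worker can store a $1/K$ fraction of the data. Lagrange Coded Computing uses about $dK$ workers, and Harmonic Coding uses about $(d-1)K$ for gradient-type sums. Both are known to be optimal if each worker holds one coded input and evaluates the polynomial once. We show that the limit imposed by storage can be much lower. We propose Key Recycling Coding, which is private against $T$ colluding workers and uses $\rho K+o(K)$ workers, where $\rho=\min\{d-1,\frac{dT+1}{T+1}\}$. For $T=1$ and $d\geq3$ this is about $\frac{d+1}{2}K$. We prove that every linear scheme needs at least $\lfloor\rho\rfloor K$ workers, however finely the data is partitioned and whatever polynomials the workers compute. Thus the optimal coefficient of $K$ is determined to within less than one, and exactly whenever $\rho$ is an integer. We obtain a similar characterization in the presence of stragglers. Finally, we show that nonlinear codes which encode each feature separately cannot avoid linear growth in $d$, even with interaction and a small error probability.
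\end{abstract}

\section{Introduction}

Many learning algorithms spend most of their time computing
\begin{equation}\label{eq:def}
f(X_1,\dots,X_n)=g(X_1)+\dots+g(X_n),
\end{equation}
where $X_1,\dots,X_n$ are data samples and $g$ is a polynomial of degree $d$. Yu and Avestimehr \cite{harmonic} call this a \emph{gradient-type computation}. Suppose that the dataset is spread over $N$ workers, that each worker has room for a $1/K$ fraction of it, and that no worker may learn anything about it. The ratio $N/K$ is then the factor by which storage and upload grow because of privacy.

For the best known schemes this factor is close to the degree. Shamir's secret sharing \cite{shamir,bgw} needs $(d+1)K$ workers. Lagrange Coded Computing (LCC) \cite{lcc} needs $dK+1$, and Harmonic Coding \cite{harmonic} needs $(d-1)K+2$. The last two come with matching converses. Those converses assume that the dataset is cut into exactly $K$ pieces, that a worker stores one linear combination of the pieces and of random keys, and that it evaluates $g$ once. They do not say what the storage constraint itself allows.

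We show that it allows half as many workers. Our scheme, Key Recycling Coding, uses $\frac{d+1}{2}K+o(K)$ workers, and each worker still returns a single element to the master. Against $T$ colluding workers the coefficient of $K$ is
\begin{equation}\label{eq:rho}
\rho\triangleq\min\Big\{d-1,\ \frac{dT+1}{T+1}\Big\}.
\end{equation}
The encoder does not depend on $g$, and the same storage suffices to recover every $g(X_l)$ individually.

The idea is to store keys and data separately. A polynomial of degree $T$ can carry $T+1$ samples. Ordinarily $T$ of these slots are given to random keys. We fill all of them with samples that have already been padded, and we give the workers shares of the pads. Stored naively, those shares would cost more than we saved. We therefore place each worker in many groups, arranged so that the same few key symbols serve all of its groups while the pads it meets remain independent.

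We then prove that every linear scheme needs $N\geq\lfloor\rho\rfloor K$. This converse allows arbitrary partitioning of the data and arbitrary polynomial computations at the workers. A worker is then described by a subspace rather than a vector, and the usual method of forcing workers' outputs to zero one factor at a time is replaced by a determinant. A second, information-theoretic converse shows that nonlinear codes which encode each feature separately gain at most a factor of $2.5$ over this bound, and that their gain vanishes as $T$ grows.

\noindent\textbf{Related Work.}
With $T$ colluding workers and $S$ stragglers, LCC evaluates $g$ on all samples using $d(K+T-1)+S+1$ workers \cite{lcc}. Its encoder is the packed secret sharing of Franklin and Yung \cite{fy}. Generalized LCC \cite{glcc} lets a worker store several symbols and thereby lowers the recovery threshold, but its upload is never below $d$ symbols per sample. Without privacy, cross subspace alignment \cite{csa} trades upload for download, and the locality-based approach of \cite{rudow} exploits dependencies among the inputs. For inner products, where $d=2$, the Fourier code of \cite{dft} uses $K+2T$ workers. In cryptography, Barkol, Ishai and Weinreb \cite{biw} showed that multiplying $d$ shared secrets requires more than $dT$ parties, and Fosli et al.\ \cite{fikw} studied the download rate of such schemes. We are not aware of an earlier perfectly private scheme for general degree-$d$ polynomials, with replies as short as ours, that stores fewer than $d-1$ symbols per sample.

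Our proofs use several known ideas. The key polynomials come from the conversion of replicated shares to Shamir shares in \cite{cdi}. Lemma~\ref{lem:reduce} extends the step in \cite{harmonic,lcc} that uses privacy to silence a worker. Tensoring with generic vectors is the linear-algebraic form of matroid union \cite{edmonds,ly}. The nonlinear converse combines Frankl's bound on multiply intersecting families \cite{frankl,tokushige} with the discrepancy method of \cite{bns}.

\section{Problem Formulation}\label{sec:model}

Let $\bV$ and $\bU$ be finite-dimensional vector spaces over a finite field $\bF$, and let $g:\bV\to\bU$ be a polynomial of degree $d\geq2$. The dataset is $X=(X_1,\dots,X_n)\in\bV^n$. In \emph{gradient-type computation} the master wants the sum \eqref{eq:def}. In \emph{batch evaluation} it wants all of $g(X_1),\dots,g(X_n)$.

There are $N$ workers, and worker $i$ stores a list $\tilde X_i$ of at most $n/K$ \emph{symbols}, that is, elements of $\bV$. For a given $T\geq1$ we require
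\begin{equation}
I\big(X;(\tilde X_i)_{i\in J}\big)=0\qquad\text{for all }J\subseteq[N]\text{ with }|J|\leq T,
\end{equation}
under every distribution of $X$. The master must succeed when any $S$ workers fail to reply. We take $S=0$ unless stated otherwise.

A scheme is \emph{linear} if every stored symbol is a linear combination, with coefficients in $\bF$, of the samples and of independent uniform keys in $\bV$, and if the master applies a linear map to the replies. That map may depend on which workers replied. A worker may compute any polynomial map of its stored symbols, of any degree and with any number of outputs. Decoding must hold as an identity of polynomials, which is automatic when $|\bF|$ exceeds the degrees involved.

Let $N^*(K)$ be the least $N$ for which a linear scheme exists for some $n$. The model of \cite{harmonic,lcc} is the case where $n=K$ and every worker evaluates $g$ once. For larger $n$, those schemes are applied to $K$ equal batches of samples.

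We assume that $|\bF|$ is large enough in terms of $d,T,S,K$. For the linear converse we also assume that $g$ is \emph{nondegenerate}: some coordinate of $g$ contains a monomial of degree $d$ in which every exponent is less than $\operatorname{char}\bF$. This holds if $\operatorname{char}\bF>d$ or if $g$ is multilinear. An assumption of this kind is needed, as the example in \cite[Sec.~VI]{harmonic} shows.

We also consider a nonlinear model. Here $\bF=\bF_q$ is any finite field, $\bV=\bF^d$, and $g$ is the product of the $d$ coordinates. Let $x^{(j)}\in\bF^n$ list the $j$th coordinates of the samples. A \emph{featurewise scheme} uses an arbitrary randomized map from $\bF^n$ to $N$ shares. Each share takes at most $q^{n/K}$ values, and any $T$ shares are independent of the input. This map is applied to $x^{(1)},\dots,x^{(d)}$ with independent randomness, and worker $i$ stores the $i$th share of each. The workers then run an arbitrary interactive protocol on a public blackboard, and the master outputs a function of the transcript. Linear encoders are featurewise. Some such restriction is necessary, because an unrestricted encoder could compute $f$ by itself.

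\section{Main Results}

Our first theorem bounds the optimal number of workers from both sides.

\begin{theorem}\label{thm:main}
Fix $d\geq2$ and $T\geq1$. Let $\rho$ be as in \eqref{eq:rho}, and let $r=\lfloor\rho\rfloor$. For every nondegenerate $g$ of degree $d$, and for both gradient-type computation and batch evaluation,
\begin{equation}
rK+(d-r+1)T\ \leq\ N^*(K)\ \leq\ \rho K+o(K).
\end{equation}
The upper bound is achieved by one encoder for all polynomials of degree at most $d$. In gradient-type computation, each worker returns one element of $\bU$.
\end{theorem}

\begin{remark}
The ratio $N^*(K)/K$ converges to $\rho$ whenever $d\leq T+2$ or $T+1$ divides $d-1$. For $T=1$ and odd $d$ the limit is $(d+1)/2$. For $T=1$ and integer $K$, the theorem shows that Harmonic Coding remains exactly optimal for $d\leq3$, and that it is suboptimal for every $d\geq4$ once $K$ is large. In general, the coefficient $d-1$ is optimal if and only if $d\leq T+2$.
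\end{remark}

\begin{remark}\label{rem:cost}
The saving is in storage and upload, and hence in the number of workers of a given capacity. It is not in the total number of evaluations of $g$. For $T=1$ and $d\geq3$ our scheme makes $d+1$ evaluations per sample, against $d-1$ for Harmonic Coding, so it is consistent with the converse in \cite{harmonic}. The extra evaluations are often cheap. If $g(X)=X\cdot P(X^\intercal w)$ for a public vector $w$ and a univariate polynomial $P$, a worker makes only two passes over its stored vectors. The first computes their inner products with $w$, and the second forms one linear combination of them.
\end{remark}

The same methods give the tradeoff with stragglers.

\begin{theorem}\label{thm:strag}
Fix $d\geq2$ and $T,S\geq1$. Let $\rho_S=\min\{d,\frac{dT+S+1}{T+1}\}$ and $r=\lfloor\rho_S\rfloor$. For batch evaluation of every nondegenerate $g$ of degree $d$ with $S$ stragglers,
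\begin{equation}
rK+(d-r+1)T+S\ \leq\ N^*(K)\ \leq\ \rho_SK+o(K).
\end{equation}
\end{theorem}

\begin{remark}
Thus the coefficient $d$ of LCC is optimal if and only if $S\geq d-1$. In that range, for $T=1$ and integer $K$, the lower bound is $dK+S+1$, which LCC meets exactly.
\end{remark}

Our last theorem removes linearity from the encoder, the workers and the decoder.

\begin{theorem}\label{thm:nonlin}
Fix $q,d,T,N,K$. Suppose that for infinitely many $n$ there is a featurewise scheme that communicates $o(n)$ bits and computes \eqref{eq:def} with error probability $o(1)$ on a uniformly random dataset. Then for every $a\in[d-1]$ and $w\in(0,1)$,
\begin{equation}\label{eq:nonlin}
\frac NK\ \geq\ \frac{(1-w^a)\big(1-w^{(d-a)T+1}\big)}{1-w}.
\end{equation}
In particular $N/K\geq0.4\lfloor\rho\rfloor$. Moreover $N/K\geq\big(1-O(\frac{\log T}{\sqrt T})\big)(d-1)$ for $T\geq2$, with an absolute implied constant.
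\end{theorem}

\begin{remark}
The limit on communication cannot be dropped, since otherwise the master could download the dataset. Our scheme respects it: when the scheme is repeated on the same workers with fresh keys, each worker adds up its replies, so the download does not grow with $n$.
\end{remark}

We prove the upper bounds in Section~\ref{sec:ach} and the lower bounds in Section~\ref{sec:conv}.

\section{Achievability Scheme}\label{sec:ach}

We begin with a small instance of the idea, which already improves on Harmonic Coding.

\subsection{Example for $T=1$}

Choose distinct $\alpha_1,\dots,\alpha_{d+1}\in\bF\setminus\{0,1\}$, and place $N=(d+1)^2$ workers at the points $(\alpha_i,\alpha_j)$ of a square grid. Draw three keys $Z_0,Z_1,Z_2$ and set
\[
\kappa(z_1,z_2)=Z_0+z_1Z_1+z_2Z_2 .
\]
The restriction of $\kappa$ to a row or column $\ell$ is a polynomial $\kappa_\ell(z)$ of degree at most one. Assign two samples $A_\ell,B_\ell$ to each of the $2(d+1)$ rows and columns, and define
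\[
u_\ell(z)=(1-z)A_\ell+z\big(B_\ell+\kappa_\ell(1)\big).
\]
A worker stores the value of $\kappa$ at its own point. For each of its two lines $\ell$ it also stores $u_\ell(\alpha)$, where $\alpha$ is its position on $\ell$. This makes three symbols.

The polynomials $g(u_\ell(z))$ and $g(u_\ell(z)-\kappa_\ell(z))$ have degree at most $d$. The first equals $g(A_\ell)$ at $z=0$, and the second equals $g(B_\ell)$ at $z=1$. Each of the $d+1$ workers on $\ell$ can evaluate both at its own position, so both values follow by interpolation. To compute $f$, a worker multiplies its four evaluations by the interpolation coefficients and returns their sum.

For privacy, consider the worker at $(\alpha_i,\alpha_j)$. Its key symbol is $\kappa(\alpha_i,\alpha_j)$, and its other two symbols are padded by nonzero multiples of $\kappa(1,\alpha_j)$ and $\kappa(\alpha_i,1)$. These three points are not collinear, so the three values are independent and uniform.

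Here $n=4(d+1)$ and $K=n/3$, so $N/K=\frac34(d+1)$. For $d=11$ we get $K=16$ with $144$ workers, whereas Harmonic Coding needs $162$ and LCC needs $177$. On a grid of dimension $c$, one key symbol serves $c$ lines, and $N/K=(1+\frac1c)\frac{d+1}2$.

\subsection{General Scheme}

With collusion, a pad must also be hidden from workers outside its group, so we use a different arrangement. The parameters are integers $k\geq T+1$, $L\geq k$ and $M\geq1$, distinct points $\alpha_1,\dots,\alpha_L\in\bF$, and distinct points $\beta_1,\dots,\beta_k\in\bF$. We will consider two choices of them.

There is one \emph{group} for each $y\in[M]^L$, and it is assigned $k$ samples $X_{y,1},\dots,X_{y,k}$. Write $y_{-i}$ for $y$ with its $i$th coordinate deleted. The workers are the pairs $(i,y_{-i})$, and group $y$ consists of the $L$ workers $(1,y_{-1}),\dots,(L,y_{-L})$. So there are $kM^L$ samples and $LM^{L-1}$ workers, and each worker belongs to $M$ groups.

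Draw an independent uniform key $Z_{t,B,s}$ for each $t\in[k]$, each $T$-element set $B\subseteq[L]$, and each $s\in[M]^B$. With $y_B$ the restriction of $y$ to $B$, define
\begin{equation}\label{eq:kappa}
\kappa_{y,t}(z)=\sum_{B}Z_{t,B,y_B}\prod_{\substack{b\in B\\ \alpha_b\neq\beta_t}}\frac{z-\alpha_b}{\beta_t-\alpha_b}.
\end{equation}
This polynomial has degree at most $T$. We call $\kappa_{y,t}(\beta_t)=\sum_BZ_{t,B,y_B}$ the \emph{pad} of $X_{y,t}$. Let $u_y(z)$ be the polynomial of degree at most $k-1$ with
\begin{equation}\label{eq:u}
u_y(\beta_t)=X_{y,t}+\kappa_{y,t}(\beta_t)\qquad\text{for all }t\in[k].
\end{equation}

Worker $(i,y_{-i})$ stores the \emph{data symbol} $u_y(\alpha_i)$ for each of its $M$ groups $y$. It also stores the \emph{key symbol} $\kappa_{y,t}(\alpha_i)$ for each $t$ with $\beta_t\neq\alpha_i$. In \eqref{eq:kappa}, every term with $i\in B$ vanishes at such an $\alpha_i$. Hence the key symbol does not depend on $y_i$, and it is the same for all $M$ groups of the worker. Each worker therefore stores at most $M+k$ symbols.

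The following lemma, proved in Appendix~\ref{app:privacy}, shows that this reuse is safe.

\begin{lemma}\label{lem:privacy}
Fix any $T$ workers. The pads of all samples in the groups that contain at least one of them are independent and uniform, and are jointly independent of the key symbols of these workers.
\end{lemma}

By \eqref{eq:u}, the data symbols of these workers are functions of the padded samples of those groups. So the lemma implies privacy. We now give the two choices of parameters and their decoders.

\emph{First choice.} Let $k=T+1$ and $L=dT+S+1$, and take the $\beta_t$ distinct from the $\alpha_i$. The polynomial
\[
G_{y,t}(z)=g\big(u_y(z)-\kappa_{y,t}(z)\big)
\]
has degree at most $dT$, and $G_{y,t}(\beta_t)=g(X_{y,t})$. Worker $(i,y_{-i})$ can compute $G_{y,t}(\alpha_i)$. At least $dT+1$ workers of each group reply, so the master can interpolate. Here $L/k=\frac{dT+S+1}{T+1}$.

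\emph{Second choice} (for $S=0$). Take any $k\geq T+1$, let $L=(d-1)(k-1)+T+2$, and set $\beta_t=\alpha_t$. Consider
\[
H_{y,t}(z)=g\big(u_y(z)-\kappa_{y,t}(z)\big)-g\big(u_y(z)\big).
\]
Every term in its expansion contains a coordinate of $\kappa_{y,t}$ as a factor. Since $T\leq k-1$, its degree is at most $(d-1)(k-1)+T=L-2$. The $L-1$ workers $(i,y_{-i})$ with $i\neq t$ can compute $H_{y,t}(\alpha_i)$, and these values determine $H_{y,t}(\alpha_t)$ linearly. The remaining worker computes $g(u_y(\alpha_t))$, and
\[
g(X_{y,t})=H_{y,t}(\alpha_t)+g\big(u_y(\alpha_t)\big).
\]
Here $L/k\to d-1$ as $k\to\infty$.

In both cases, when $S=0$, each $g(X_{y,t})$ is a fixed linear combination of values computed by single workers. For gradient-type computation, each worker therefore adds up its own contributions and returns one element of $\bU$.

It remains to count workers. Given $K$, take $\lceil K(M+k)/(kM^L)\rceil$ disjoint copies of the scheme with independent keys. Then $M+k\leq n/K$, and
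\[
N\leq\frac Lk\Big(1+\frac kM\Big)K+LM^{L-1}.
\]
For fixed $k$ and $L$, the choice $M=\lceil K^{1/L}\rceil$ gives $N\leq\frac LkK+O(K^{1-1/L})$. The two choices together prove the upper bound in Theorem~\ref{thm:main}. The first choice and LCC together prove the upper bound in Theorem~\ref{thm:strag}.

\begin{remark}
The first choice needs only $|\bF|\geq(d+1)T+S+2$, regardless of the number of workers.
\end{remark}

\section{Converse}\label{sec:conv}

\subsection{Linear Schemes}

We prove the lower bounds of Theorems~\ref{thm:main} and~\ref{thm:strag} together. Put $D=dT+S+1$. Let $d_0=d-1$ for gradient-type computation and $d_0=d$ for batch evaluation. In all cases,
\[
1\leq r\leq d_0\qquad\text{and}\qquad r(T+1)\leq D.
\]

Consider a linear scheme with $m$ keys. Each stored symbol has a coefficient vector in $\cA=\bF^{n+m}$. Let $x_1,\dots,x_n\in\cA$ be the unit vectors of the samples, and let $\cW$ be their span. Let $\cV_i$ be the span of the coefficient vectors of worker $i$, so that $\dim\cV_i\leq n/K$. Write $\cV_J=\sum_{i\in J}\cV_i$. Privacy gives
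\begin{equation}\label{eq:priv}
\cV_J\cap\cW=0\qquad\text{whenever }|J|\leq T,
\end{equation}
since otherwise the workers in $J$ could compute a nontrivial combination of the samples.

The first lemma, proved in Appendix~\ref{app:reduce}, says that each unit of degree can be exchanged for $T$ stragglers.

\begin{lemma}\label{lem:reduce}
For every $l\in[n]$, every $a\in[d_0]$, and every set $E$ of at most $(d-a)T+S$ workers,
\[
x_l^{\otimes a}\in\sum_{i\notin E}\cV_i^{\otimes a}.
\]
\end{lemma}

The second lemma is the main step, and is proved in Appendix~\ref{app:key}. It turns a statement about tensor powers into one about spaces whose dimensions are linear in the storage.

\begin{lemma}\label{lem:key}
Let $(\cV_i)_{i\in I}$ be finitely many subspaces of a finite-dimensional space $\cA$ over an algebraically closed field $\bF$, and let $x\in\cA$ be nonzero. Suppose that
\[
x^{\otimes r}\in\sum_{i\in I\setminus E}\cV_i^{\otimes r}\qquad\text{for every }E\subseteq I\text{ with }|E|\leq r-1.
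\]
Then for all $(\lambda_i)_{i\in I}$ in a nonempty Zariski-open subset of $(\bF^r)^I$,
\[
x\otimes\bF^r\subseteq\sum_{i\in I}\cV_i\otimes\lambda_i .
\]
\end{lemma}

We now deduce the converse. Both \eqref{eq:priv} and the conclusion of Lemma~\ref{lem:reduce} survive field extension, so we pass to the algebraic closure. Note first that $N\geq D$. Otherwise Lemma~\ref{lem:reduce} with $a=1$ would place $x_1$ in the span of at most $T$ workers, contradicting \eqref{eq:priv}.

Discard any $D-r(T+1)$ workers and call the remaining set $I$. Then $|I|\geq r(T+1)$. Because
\[
D-r(T+1)+(r-1)=(d-r)T+S,
\]
Lemma~\ref{lem:reduce} with $a=r$ gives the hypothesis of Lemma~\ref{lem:key} for every $x_l$. Choose the $\lambda_i$ so that the conclusion of Lemma~\ref{lem:key} holds for all $l$ and any $r$ of the $\lambda_i$ are linearly independent. Writing $\cR_J=\sum_{i\in J}\cV_i\otimes\lambda_i$, we obtain
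\begin{equation}\label{eq:contain}
\cW\otimes\bF^r\subseteq\cR_I .
\end{equation}

Next take $J\subseteq I$ with $|J|=r+T-1$. We claim that $\cR_J\cap(\cW\otimes\bF^r)=0$. Choose $r$ elements of $J$, and let $\theta_1,\dots,\theta_r$ be the basis dual to their vectors $\lambda_i$. Each $\theta_j$ kills $r-1$ of these vectors. So applying $\theta_j$ to the second factor sends an element of the intersection into $\cV_{J'}\cap\cW$ for some $J'$ of size $T$. This image is zero by \eqref{eq:priv}, and the claim follows.

By the claim and \eqref{eq:contain},
\[
rn\leq\dim\cR_I-\dim\cR_J\leq\sum_{i\in I\setminus J}\dim\cV_i\leq\big(N-(d-r+1)T-S\big)\frac nK .
\]
This is the required lower bound.

\subsection{Nonlinear Schemes}

We now prove Theorem~\ref{thm:nonlin}. Let $x$ be uniform on $\bF^n$, and let $Y_1,\dots,Y_N$ be its shares. For $I\subseteq[N]$ define
\[
h_l(I)=H(x_l\mid Y_I,x_1,\dots,x_{l-1})\in[0,1],
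\]
with entropy in base $q$. We will show that if storage is small, the workers can be covered by $d$ sets that are all uncertain about the same samples. The next lemma, proved in Appendix~\ref{app:nof}, shows that such a cover rules out a short protocol.

\begin{lemma}\label{lem:nof}
For all $\gamma,\eta>0$ there is $\epsilon=\epsilon(\gamma,\eta,q,d)>0$ with the following property. Suppose that $I_1\cup\dots\cup I_d=[N]$, that $|I_d|\leq T$, and that at least $\gamma n$ indices $l$ satisfy $h_l(I_j)\geq\eta$ for all $j<d$. Then every protocol with at most $2^R$ transcripts errs with probability at least $\epsilon/2-2^R\exp(-\epsilon n/2^d)$.
\end{lemma}

Let $\mu_p$ be the law of a random subset of $[N]$ that contains each element independently with probability $p$. The following is Frankl's bound \cite{frankl,tokushige}, stated for complements. We include a short proof in Appendix~\ref{app:cover}.

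\begin{lemma}\label{lem:cover}
Let $a,b\geq1$ be integers, let $w\in(0,1)$, and put $p=(1-w)/(1-w^a)$. If a family $\cD$ of subsets of $[N]$ has $\mu_p(\cD)>w^b$, then some $a$ members of $\cD$, not necessarily distinct, cover all but at most $b-1$ elements of $[N]$.
\end{lemma}

Put $b=(d-a)T+1$ and take $p$ as in Lemma~\ref{lem:cover}. Suppose that \eqref{eq:nonlin} fails. Then $1-pN/K=w^b+3\eta$ for some $\eta>0$ that does not depend on $n$. By the chain rule,
\[
\sum_{l}\big(1-h_l(I)\big)=I(x;Y_I)\leq|I|\,n/K .
\]
Averaging over $I\sim\mu_p$ gives $\frac1n\sum_l\bE\,h_l(I)\geq w^b+3\eta$. So at least $\eta n$ indices $l$ have $\bE\,h_l(I)\geq w^b+2\eta$. For each of them, the family $\cD_l=\{I:h_l(I)\geq\eta\}$ has $\mu_p(\cD_l)\geq w^b+\eta$. By Lemma~\ref{lem:cover}, some $a$ members of $\cD_l$ cover all but at most $(d-a)T$ workers.

There are at most $2^{aN}$ choices of $a$ sets, so one choice $I_1,\dots,I_a$ works for at least $\eta2^{-aN}n$ indices. Split the uncovered workers into sets $I_{a+1},\dots,I_d$ of size at most $T$. By privacy, $h_l=1$ on each of these sets. Lemma~\ref{lem:nof} with $R=o(n)$ now shows that the error probability is bounded away from zero. This contradiction proves \eqref{eq:nonlin}.

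For the first consequence, take $a=r=\lfloor\rho\rfloor$, so that $b\geq r$, and take $w=\exp(-\frac5{4r})$. Then $1-w\leq\frac5{4r}$, and the right side of \eqref{eq:nonlin} is at least $\frac45(1-e^{-5/4})^2r>0.4r$.

For the second, take $a=d-\lceil(d-1)/\sqrt T\rceil$ and $w=\exp(-\theta/a)$ with $\theta=(\ln T)/\sqrt T$. Then $a\geq(1-T^{-1/2})(d-1)$ and $b\geq a\sqrt T$. The right side of \eqref{eq:nonlin} is therefore at least $a(1-\theta/2)(1-1/T)$. This completes the proof.

\section{Conclusion}

We have determined the storage cost of private polynomial computation with linear codes to within less than one symbol per sample. For high degree it is about $\frac{T}{T+1}d$ symbols per sample, rather than about $d$. We close with one consequence and the gaps that remain.

\subsection{Packed Multiplicative Secret Sharing}

Taking $g$ to be a product of $d$ coordinates, Key Recycling Coding is a $T$-private scheme for sharing many secrets at once. In it, the parties locally convert shares of $d$ vectors into additive shares of their entrywise product. Its total share size tends to $\rho$ field elements per secret as the number of parties grows, whereas packed Shamir sharing \cite{fy} needs more than $d$. Both of our converse proofs bound the total storage. They show that a linear scheme with polynomial conversion maps needs at least $\lfloor\rho\rfloor$ elements per secret. They also show that any scheme, linear or not, needs at least $0.4\lfloor\rho\rfloor$; to see this, repeat the scheme many times and apply the proof of Theorem~\ref{thm:nonlin}.

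\subsection{Remaining Gaps}

Our bounds do not meet when $\rho$ is not an integer. The first such case is $d=4$, $T=1$, where the optimal coefficient lies between $2$ and $5/2$. We also do not know whether nonlinear featurewise codes can beat linear ones by a constant factor when $T$ is small. Finally, our construction needs many workers before $N/K$ is close to $\rho$, and it would be useful to know how many are really necessary.

\begin{thebibliography}{99}

\bibitem{harmonic}
Q.~Yu and A.~S. Avestimehr, ``Harmonic coding: An optimal linear code for privacy-preserving gradient-type computation,'' in \emph{Proc. IEEE ISIT}, 2019, arXiv:1904.13206.

\bibitem{shamir}
A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, no.~11, pp.~612--613, 1979.

\bibitem{bgw}
M.~Ben-Or, S.~Goldwasser, and A.~Wigderson, ``Completeness theorems for non-cryptographic fault-tolerant distributed computation,'' in \emph{Proc. ACM STOC}, 1988.

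\bibitem{lcc}
Q.~Yu, S.~Li, N.~Raviv, S.~M.~M. Kalan, M.~Soltanolkotabi, and A.~S. Avestimehr, ``Lagrange coded computing: Optimal design for resiliency, security, and privacy,'' in \emph{Proc. AISTATS}, 2019, arXiv:1806.00939.

\bibitem{fy}
M.~Franklin and M.~Yung, ``Communication complexity of secure computation,'' in \emph{Proc. ACM STOC}, 1992.

\bibitem{glcc}
J.~Zhu, H.~Tang, S.~Li, and Y.~Chang, ``Generalized Lagrange coded computing: A flexible computation-communication tradeoff for resilient, secure, and private computation,'' arXiv:2204.11168.

\bibitem{csa}
Z.~Jia and S.~A. Jafar, ``Cross subspace alignment codes for coded distributed batch computation,'' arXiv:1909.13873.

\bibitem{rudow}
M.~Rudow, K.~V. Rashmi, and V.~Guruswami, ``A locality-based approach for coded computation,'' arXiv:2002.02440.

\bibitem{dft}
N.~Mital, C.~Ling, and D.~G\"und\"uz, ``Secure distributed matrix computation with discrete Fourier transform,'' arXiv:2007.03972.

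\bibitem{biw}
O.~Barkol, Y.~Ishai, and E.~Weinreb, ``On $d$-multiplicative secret sharing,'' \emph{J. Cryptology}, vol.~23, no.~4, pp.~580--593, 2010.

\bibitem{fikw}
I.~Fosli, Y.~Ishai, V.~I. Kolobov, and M.~Wootters, ``On the download rate of homomorphic secret sharing,'' in \emph{Proc. ITCS}, 2022, arXiv:2111.10126.

\bibitem{cdi}
R.~Cramer, I.~Damg{\aa}rd, and Y.~Ishai, ``Share conversion, pseudorandom secret-sharing and applications to secure computation,'' in \emph{Proc. TCC}, 2005.

\bibitem{edmonds}
J.~Edmonds, ``Minimum partition of a matroid into independent subsets,'' \emph{J. Res. Nat. Bur. Standards}, vol.~69B, pp.~67--72, 1965.

\bibitem{ly}
L.~Lov\'asz and Y.~Yemini, ``On generic rigidity in the plane,'' \emph{SIAM J. Algebraic Discrete Methods}, vol.~3, no.~1, pp.~91--98, 1982.

\bibitem{frankl}
P.~Frankl, ``The shifting technique in extremal set theory,'' in \emph{Surveys in Combinatorics 1987}, Cambridge Univ. Press, pp.~81--110.

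\bibitem{tokushige}
N.~Tokushige, ``The maximum measure of non-trivial 3-wise intersecting families,'' arXiv:2203.17158.

\bibitem{bns}
L.~Babai, N.~Nisan, and M.~Szegedy, ``Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs,'' \emph{J. Comput. Syst. Sci.}, vol.~45, no.~2, pp.~204--232, 1992.

\end{thebibliography}

\appendices

\section{Proof of Lemma \ref{lem:privacy}}\label{app:privacy}

Let $\mathcal G$ be the set of groups that contain at least one of the $T$ workers. Fix $y^*\in\mathcal G$ and $t\in[k]$. We will find a key that occurs in the pad of $X_{y^*,t}$, but in no other pad of a group in $\mathcal G$ and in no key symbol of the $T$ workers.

Each of these workers $(i,s)$ contributes one coordinate, as follows. If $s=y^*_{-i}$, so that the worker belongs to group $y^*$, it contributes $i$. Otherwise it contributes some $b\neq i$ with $s_b\neq y^*_b$. Let $B$ be a $T$-element set containing all contributed coordinates, and consider the key $Z^*=Z_{t,B,y^*_B}$. This key occurs in $\kappa_{y,t'}$ only if $t'=t$ and $y_B=y^*_B$. It occurs in the pad of $X_{y^*,t}$ with coefficient one.

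Suppose that a worker $(i,s)$ belongs to group $y^*$. Its other groups differ from $y^*$ in coordinate $i\in B$, so their pads do not contain $Z^*$. If it stores a key symbol with index $t$, then $\alpha_i\neq\beta_t$, and the term of \eqref{eq:kappa} indexed by $B$ vanishes at $\alpha_i$. So its key symbols do not contain $Z^*$ either.

Suppose instead that the worker does not belong to group $y^*$. Then all of its groups $y$ have $y_B\neq y^*_B$, so $Z^*$ occurs in none of their pads and none of its key symbols.

Thus every pad of a group in $\mathcal G$ has a key of its own. Condition on all the other keys. The key symbols of the $T$ workers become constants, and the pads become independent and uniform. This proves the lemma. \hfill$\square$

\section{Proof of Lemma \ref{lem:reduce}}\label{app:reduce}

Split $E$ into a set $E_0$ of size at most $S$ and sets $E_1,\dots,E_{d-a}$ of size at most $T$. Treat the workers in $E_0$ as stragglers. Take a coordinate $g_0$ of $g$ that contains a monomial as in the definition of nondegeneracy. Let $\mathcal L=[n]$ for gradient-type computation, and let $\mathcal L=\{l\}$ for batch evaluation. Linear decoding gives a polynomial identity
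\begin{equation}\label{eq:identity}
\sum_{l'\in\mathcal L}g_0(X_{l'})=\sum_{i\notin E_0}P_i(\tilde X_i)
\end{equation}
in the samples and keys, for some polynomials $P_i$.

Let the monomial have exponents $n_1,n_2,\dots$ and coefficient $c\neq0$. Let $v_1,\dots,v_d\in\bV$ be a list in which the $s$th basis vector appears $n_s$ times. The coefficient of $t_1\cdots t_d$ in $g_0(\sum_jt_jv_j)$ is $c'=c\prod_sn_s!$, which is nonzero by nondegeneracy.

Let $\xi_1,\dots,\xi_d$ be vectors of $n+m$ indeterminates each. In \eqref{eq:identity}, replace the sample or key with index $s$ by $\sum_j\xi_{j,s}v_j$. A symbol with coefficient vector $v\in\cA$ then becomes $\sum_j\langle v,\xi_j\rangle v_j$. Now keep only the terms that have degree exactly one in each $\xi_j$, and identify them with elements of $\cA^{\otimes d}$. This gives
\[
c'\sum_{l'\in\mathcal L}x_{l'}^{\otimes d}=\sum_{i\notin E_0}\tau_i,\qquad\tau_i\in\cV_i^{\otimes d}.
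\]

By \eqref{eq:priv}, for each $j\in[d-a]$ there is a linear functional $\psi_j$ on $\cA$ that vanishes on $\cV_{E_j}$, equals $1$ on $x_l$, and vanishes on every $x_{l'}$ with $l'\neq l$. Apply $\psi_1,\dots,\psi_{d-a}$ to the last $d-a$ tensor factors. The left side becomes $c'x_l^{\otimes a}$. For gradient-type computation this uses $d-a\geq1$. On the right side, $\tau_i$ becomes zero if $i\in E_j$ for some $j\geq1$, and it becomes an element of $\cV_i^{\otimes a}$ otherwise. \hfill$\square$

\section{Proof of Lemma \ref{lem:key}}\label{app:key}

For $J\subseteq I$ and $\lambda=(\lambda_i)_{i\in I}$ with all $\lambda_i\neq0$, define
\[
\cR_J(\lambda)=\sum_{i\in J}\cV_i\otimes\lambda_i,\qquad
\Lambda_J(\lambda)=\{\nu\in\bF^r:x\otimes\nu\in\cR_J(\lambda)\}.
\]
We must show that $\Lambda_I(\lambda)=\bF^r$ for generic $\lambda$.

\emph{Step 1: if $x^{\otimes r}\in\sum_{i\in J}\cV_i^{\otimes r}$, then $\Lambda_J(\lambda)\neq0$.}
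Suppose that $\Lambda_J(\lambda)=0$. Let $\varepsilon_1,\dots,\varepsilon_r$ be the standard basis of $\bF^r$. Since $x\otimes\bF^r$ meets $\cR_J(\lambda)$ only in zero, there are linear functionals $\varphi_1,\dots,\varphi_r$ on $\cA\otimes\bF^r$ that vanish on $\cR_J(\lambda)$ and satisfy $\varphi_j(x\otimes\varepsilon_t)=\delta_{jt}$. Define a multilinear form on $\cA^r$ by
\[
\omega(v_1,\dots,v_r)=\det\big(\varphi_j(v_j\otimes\varepsilon_t)\big)_{j,t\in[r]} .
\]
Then $\omega(x,\dots,x)=1$. If $v_1,\dots,v_r$ all lie in one $\cV_i$ with $i\in J$, then the matrix maps $\lambda_i$ to $(\varphi_j(v_j\otimes\lambda_i))_j=0$, so its determinant is zero. Hence $\omega$ vanishes on $\sum_{i\in J}\cV_i^{\otimes r}$ but not on $x^{\otimes r}$, a contradiction.

\emph{Step 2: generic dimensions.}
Let $\Omega$ be the set of $\lambda$ at which, for every $J\subseteq I$, both $\cR_J(\lambda)$ and $\cR_J(\lambda)+x\otimes\bF^r$ have their largest possible dimension. This is a nonempty Zariski-open set. It is invariant under the action of $\mathrm{GL}_r(\bF)$ on all the $\lambda_i$ simultaneously. On $\Omega$, the dimension of $\Lambda_J(\lambda)$ is a constant, which we call $\delta_J$.

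\emph{Step 3: if $0<\delta_J<r$, then $\delta_{J\setminus\{i\}}<\delta_J$ for some $i\in J$.}
Suppose not. Then $\Lambda_J(\lambda)=\Lambda_{J\setminus\{i\}}(\lambda)$ for all $i\in I$ and $\lambda\in\Omega$. The right side does not involve $\lambda_i$. So $\Lambda_J$ takes the same value at any two points of $\Omega$ that differ in only one of the vectors $\lambda_i$.

Fix an ordering of $I$. Given $\lambda\in\Omega$, consider the set of $\lambda'$ such that changing $\lambda$ into $\lambda'$ one vector at a time, in this order, never leaves $\Omega$. This set is open, and it is nonempty because it contains $\lambda$. The function $\Lambda_J$ is constant on it. Any two nonempty open sets intersect, so $\Lambda_J$ is constant on $\Omega$.

However, $\Lambda_J(A\lambda)=A\,\Lambda_J(\lambda)$ for every $A\in\mathrm{GL}_r(\bF)$. The constant value is therefore a subspace invariant under $\mathrm{GL}_r(\bF)$, so it is $0$ or $\bF^r$. This contradicts $0<\delta_J<r$.

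\emph{Step 4.}
Suppose that $\delta_I\leq r-1$. Applying Step 3 at most $r-1$ times gives a set $E$ with $|E|\leq r-1$ and $\delta_{I\setminus E}=0$. This contradicts Step 1 and the hypothesis. Hence $\delta_I=r$. \hfill$\square$

\section{Proof of Lemma \ref{lem:nof}}\label{app:nof}

By fixing its coins, we may assume that the protocol is deterministic. Let $Y^{(j)}$ be the shares of $x^{(j)}$. Put $\omega_j=(x^{(j)},Y^{(j)})$ and $C=(Y^{(j)}_{I_j})_{j\in[d]}$. For $j<d$ define the random variables
\[
\vartheta^{(j)}_l=1-\max_{v\in\bF}\Pr\big[x^{(j)}_l=v\ \big|\ Y^{(j)}_{I_j},x^{(j)}_1,\dots,x^{(j)}_{l-1}\big],\qquad
\pi_l=\prod_{j<d}\vartheta^{(j)}_l .
\]
By Fano's inequality, $h_l(I_j)\geq\eta$ implies $\bE\,\vartheta^{(j)}_l\geq\eta'$ for some $\eta'=\eta'(\eta,q)>0$. The $\omega_j$ are independent, so $\bE\sum_l\pi_l\geq2\epsilon n$, where $\epsilon=\gamma(\eta')^{d-1}/2$. Since $\sum_l\pi_l\leq n$, the event $\cE=\{\sum_l\pi_l\geq\epsilon n\}$ has probability at least $\epsilon$. Note that $\cE$ does not depend on $\omega_d$.

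Condition on a value of $C$. The $\omega_j$ remain independent, and $x^{(d)}$ is uniform because $|I_d|\leq T$. The data of a worker in $I_j$ no longer depends on $\omega_j$. The indicator $\mathbf 1_\tau$ of a transcript $\tau$ is a product of functions of the individual workers' data. It can therefore be written as a product of $d$ functions with values in $\{0,1\}$, where the $j$th does not depend on $\omega_j$.

Let $\chi$ be a nontrivial additive character of $\bF$, and put $\Phi=\chi(f)\mathbf 1_{\cE}$. Take two independent copies $\omega_j^0,\omega_j^1$ of each $\omega_j$ under the conditional law. For $\sigma\in\{0,1\}^d$ write $\omega^\sigma=(\omega_1^{\sigma_1},\dots,\omega_d^{\sigma_d})$. Applying the Cauchy--Schwarz inequality once in each variable, as in \cite{bns}, gives
\begin{equation}\label{eq:box}
\big|\bE[\Phi\,\mathbf 1_\tau]\big|^{2^d}\leq\bE\prod_{\sigma\in\{0,1\}^d}\mathcal C^{|\sigma|}\Phi(\omega^\sigma)
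=\bE\Big[\chi\Big(\sum_l\prod_{j=1}^d\Delta^{(j)}_l\Big)\prod_\sigma\mathbf 1_{\cE}(\omega^\sigma)\Big].
\end{equation}
Here $\mathcal C$ is complex conjugation, and $\Delta^{(j)}$ is the difference of the two copies of $x^{(j)}$.

Call $l$ a \emph{hit} if $\Delta^{(j)}_l\neq0$ for all $j<d$. The vector $\Delta^{(d)}$ is uniform and independent of the other differences and of the indicators in \eqref{eq:box}. Averaging over it gives zero whenever there is a hit. So the right side of \eqref{eq:box} is at most the probability that $\cE$ holds at $\omega^{(0,\dots,0)}$ and there is no hit.

To bound this probability, reveal the $l$th entries of both copies of $x^{(1)},\dots,x^{(d-1)}$ for $l=1,\dots,n$ in turn. Let $\pi_l$ refer to the copies with superscript $0$, so that it is determined before step $l$. Given the past, $\Delta^{(j)}_l\neq0$ with probability at least $\vartheta^{(j)}_l$, independently over $j$. Thus $l$ is a hit with conditional probability at least $\pi_l$. Since $(1-\pi)e^{\pi}\leq1$, the process
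\[
\mathbf 1\{\text{no hit among }1,\dots,l\}\cdot\exp(\pi_1+\dots+\pi_l)
\]
is a supermartingale. By Markov's inequality, the probability in question is at most $\exp(-\epsilon n)$.

Averaging over $C$, we get $|\bE[\chi(f)\mathbf 1_{\cE}\mathbf 1_\tau]|\leq\exp(-\epsilon n/2^d)$ for every transcript $\tau$ and every nontrivial $\chi$. Expand the indicator of a correct output in characters and sum over transcripts. This gives
\[
\Pr[\cE\text{ holds and the output is correct}]\leq\Pr[\cE]/q+2^R\exp(-\epsilon n/2^d).
\]
The lemma follows because $\Pr[\cE](1-1/q)\geq\epsilon/2$. \hfill$\square$

\section{Proof of Lemma \ref{lem:cover}}\label{app:cover}

If $a=1$, then $p=1$, so $[N]\in\cD$ and the claim is clear. Let $a\geq2$, so that $0<p<1$. Suppose that any $a$ members of $\cD$ leave at least $b$ elements uncovered.

Let $\nu$ be $\mu_p$ conditioned on $\cD$. We generate sets $D_1,\dots,D_a$, each with law $\nu$, one element at a time. Let $p_{j,i}$ be the conditional probability under $\nu$ that $i\in D_j$, given $D_j\cap[i-1]$. At step $i$, lay consecutive arcs of lengths $p_{1,i},\dots,p_{a,i}$ on a circle of length one and draw a uniform point. Put $i\in D_j$ exactly when the point lies in the $j$th arc. Then $i$ is left uncovered with conditional probability $\max\{0,1-\sum_jp_{j,i}\}$.

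Write $\mathrm{KL}(s\|p)$ for the binary relative entropy in nats. For all real $\theta$ we have $\mathrm{KL}(s\|p)\geq-\theta s-\ln(1-p+pe^{-\theta})$. Take $\theta=a\ln(1/w)$. Since $1-p+pw^a=w$, this gives $\mathrm{KL}(s\|p)\geq(1-as)\ln(1/w)$. Relative entropy is also nonnegative, so
\[
\sum_{j=1}^a\mathrm{KL}(p_{j,i}\|p)\geq a\ln(1/w)\,\max\Big\{0,\,1-\sum_jp_{j,i}\Big\}.
\]
Sum over $i$ and take expectations. By the chain rule, the left side becomes $a\ln(1/\mu_p(\cD))$. The right side becomes $a\ln(1/w)$ times the expected number of uncovered elements, and that number is at least $b$. Hence $\mu_p(\cD)\leq w^b$, contrary to the hypothesis. \hfill$\square$

\end{document}
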